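\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
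\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\qq}{(\!(q)\!)}

\begin{document}

\title{Seidel products in the orbifold quantum $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Seidel representation on the quantum $K$-theory of a flag variety
$X=G/P$ from the center of $G$ to all elements of finite order. If a finite
group $\Gamma$ acts on $X$, then each element of $\Gamma$ that belongs to $G$
defines a Schubert class in its twisted sector, and the orbifold quantum product
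of this class with any Schubert class of any sector has exactly one term. Every
flag variety of $G$, cominuscule or not, gives rise to such a Seidel class. For
$\Gamma\subset G$ we identify the whole ring, together with its Schubert basis,
with the group ring of $\Gamma$ over $\QK(X)$. We also prove equivariant
versions, whose restriction to the center is the formula of Ikeda, Kouno, and
Naito.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we generalize the Seidel product formula in quantum $K$-theory so
that no cominuscule hypothesis remains. Let $X=G/P_X$ be a flag variety of a
simply connected complex semisimple group $G$ with Weyl group $W$, and let
$\cO^u=[\cO_{X^u}]$ be the Schubert class of $u\in W$. Given a second flag
variety $F=G/P_F$, let $w=w_0^F$ be the shortest element of the coset $w_0W_F$.
If $F$ is cominuscule, with fundamental coweight $\omega^\vee$, then the Seidel
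product formula states that
\begin{equation}\label{eqn:old}
  \cO^w\star\cO^u \,=\, q^{\omega^\vee-u^{-1}\omega^\vee}\,\cO^{wu}
\end{equation}
in the quantum $K$-theory ring $\QK(X)$. The cohomological version is due to
Belkale \cite{Bel} and Chaput, Manivel, and Perrin \cite{CMP}, see also
\cite{Sei,AW}. In $K$-theory, Grassmannians were treated in \cite{BM,LLSY}, and
Buch, Chaput, and Perrin proved \eqref{eqn:old} for all cominuscule $X$
\cite[Thm.~1.1]{BCP}. They made their result equivariant in \cite{BCP2} and
conjectured it for arbitrary $X$. Ikeda, Kouno, and Naito \cite{IKN} recently
proved the equivariant formula for every $X$, using Kato's $K$-theoretic Peterson
isomorphism. All of these results require $F$ to be cominuscule. The Seidel
classes are therefore indexed by the center of $G$, and only the trivial one
exists in types $G_2$, $F_4$, and $E_8$.

We show that the missing Seidel classes live in twisted sectors. Let $D$ be a
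group of diagram automorphisms of $G$ that preserve $P_X$, and let $\Gamma$ be
any finite subgroup of $\wh G=G\rtimes D$. For suitable $G$ and $D$, every finite
group of automorphisms of $X$ is the image of such a group \cite{Dem}. The
\emph{orbifold} (or \emph{stringy}) \emph{quantum $K$-theory} of $(X,\Gamma)$ is
\[
  \QK(X,\Gamma) \,=\, \bigoplus_{g\in\Gamma} K(\Fix(g))\qq \,,
\]
where $\Fix(g)\subset X$ is the fixed locus, and rational powers of $q$ are
allowed. Its product is $\Gamma$-graded and is defined by three-pointed twisted
stable maps to $[X/\Gamma]$, see Section~\ref{sec:orbifold}. The summand of $g=1$
is the ordinary quantum $K$-theory ring with extended scalars, which we denote by
$\QK(X)_q$.

Each locus $\Fix(g)$ is a disjoint union of flag varieties. Its Schubert classes
$\cO^{g,u}$ are indexed by the minimal representatives $u\in W^X$ that are fixed
by the image of $g$ in $D$. The $G$-conjugacy class of $g$ is labeled by a point
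$\la(g)$ of a fundamental alcove. For $g\in G$ we call $\cO^{g,1}$ the
\emph{Seidel class} of $g$. It is the class in $\Fix(g)$ of a translate of
$X^{w}$, where $w=w_0^F$ and $W_F$ is the stabilizer of $\la(g)$. Every flag
variety $F$ of $G$ occurs for some $g$.

\begin{thm}[Seidel representation]\label{thm:seidel}
  Let $X$ be any flag variety, let $\Gamma\subset\wh G$ be any finite subgroup,
  and let $g\in\Gamma\cap G$ and $h\in\Gamma$. For each Schubert class
  $\cO^{h,u}$, the identity
  \[
    \cO^{g,1}\star\cO^{h,u} \,=\, q^d\,\cO^{gh,u}\,,
    \qquad d \,=\, \la(g)+u^{-1}\big(\la(h)-\la(gh)\big)\,,
  \]
  holds in $\QK(X,\Gamma)$.
\end{thm}

Formula \eqref{eqn:old} is the case where $g$ is central and $h=1$. The condition
$g\in G$ cannot be dropped (Proposition~\ref{prop:sharp}). When $\Gamma\subset
G$, we can compute all products.

\begin{thm}\label{thm:groupring}
  Let $\Gamma\subset G$ be a finite subgroup and take $D=1$. Then
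  \[
    \QK(X)_q[\Gamma] \,\to\, \QK(X,\Gamma)\,, \qquad
    \cO^u\cdot g \,\mapsto\, q^{-u^{-1}\la(g)}\,\cO^{g,u}\,,
  \]
  is an isomorphism of rings.
\end{thm}

Both theorems have equivariant versions. Theorem~\ref{thm:equiv} is a
torus-equivariant Seidel formula for every rational point of the fundamental
alcove. Its special case at the cominuscule vertices is the main result of
\cite{IKN}, which we do not use. Theorem~\ref{thm:centralizer} describes the ring
equivariantly for any closed subgroup $H$ of a maximal torus, when $\Gamma$ lies
in the connected centralizer of $H$.

The structure constants of $\QK(X,\Gamma)$ come from Euler characteristics on
spaces of sections of $X$-bundles over an orbifold line. We let the monodromies
at the three orbifold points move. As long as each of them stays in a closed
alcove, the sections with prescribed Schubert positions stay the same, and their
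degrees change linearly. The compactified spaces of sections do change, and they
may have excess dimension. After a versal deformation of the bundle, however,
they become birational varieties with rational singularities. This shows that the
invariants are constant along alcoves (Theorem~\ref{thm:alcove}), and our
formulas follow by moving the monodromies to the origin.

Several ingredients of this argument come from earlier work. The comparison of
sections and degrees extends the correspondence of Teleman and Woodward
\cite[\S2]{TW} between equivariant and parabolic bundles, which goes back to
Mehta and Seshadri. For central monodromies it becomes the shift operation of
Belkale \cite{Bel}. The use of rational singularities to compare $K$-theoretic
invariants follows Buch and Mihalcea \cite{BM}, and families of $X$-bundles over
$\bP^1$ were applied to quantum $K$-theory by Chow and Leung \cite{CL}.
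Cohomological Seidel elements of symplectic orbifolds, which may lie in twisted
sectors, were constructed by Tseng and Wang \cite{TsW}.

Section~\ref{sec:fixed} describes the Schubert varieties of the fixed loci and
contains the local computation behind our results. Section~\ref{sec:orbifold}
defines the quantum product. Invariance along alcoves is proved in
Section~\ref{sec:alcove}. We deduce Theorems~\ref{thm:seidel} and
\ref{thm:groupring} in Section~\ref{sec:seidel}, and their equivariant versions
in Section~\ref{sec:equiv}.

\section{Fixed loci in flag varieties}\label{sec:fixed}

\subsection{Flag varieties}

We use the notation of \cite{BCP}. Thus $T\subset B\subset P_X$ are a maximal
torus and a Borel subgroup, $W^X$ is the set of minimal representatives for
$W/W_X$, and $X_u=\ov{Bu.P_X}$ and $X^u=\ov{B^-u.P_X}$. The group $D$ acts on $G$
by automorphisms that fix a pinning. Let $\ft_\Q$ be the rational span of the
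coroots, and set
\[
  t_\la=\exp(-2\pi\sqrt{-1}\,\la)\in T \qquad\text{for } \la\in\ft_\Q\,.
\]

Each $D$-invariant character $\chi$ of $P_X$ defines a $\wh G$-equivariant line
bundle $\cL_\chi$ on $X$, with weight $-u\chi$ at $u.P_X$. A \emph{degree} is a
homomorphism $d$ from the group of these characters to $\Q$. It is
\emph{effective} if it is non-negative on dominant characters. For $D=1$ the
group of degrees is $H_2(X,\Q)$. Any $\la\in\ft_\Q$ defines a degree, and the
degree $u^{-1}\la$ depends only on $uW_X$. For an abelian group $K$, let $K\qq$
be the group of series $\sum a_dq^d$ with $a_d\in K$, whose exponents have
bounded denominators and lie in a translate of the effective cone.

\subsection{Alcoves}

Let $\sigma\in D$. The fixed group $T^\sigma$ is a torus, and no root is trivial
on it. For a character $\al$ of $T^\sigma$ and $k\in\Q$, let $\fg_{\al,k}$ be the
subspace of $\fg=\operatorname{Lie}(G)$ where $T^\sigma$ acts by $\al$ and
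$\sigma$ acts by $e^{2\pi\sqrt{-1}k}$. The \emph{walls} in $\ft^\sigma_{\mathbb
R}$ are the hyperplanes $\{\al=k\}$ for which $\al\ne0$ and $\fg_{\al,k}\ne0$. A
\emph{$\sigma$-alcove} is the set of rational points in the closure of a
component of the complement of the walls. The dominant alcove containing $0$ is
denoted $\fA_\sigma$. For $\sigma=1$ it is
\[
  \fA=\{\la\in\ft_\Q \mid 0\le\al(\la)\le1 \text{ for all positive roots }
  \al\}\,.
\]
Every element $g\in G\sigma$ of finite order can be written as
$g=n\,t_\la\sigma\,n^{-1}$ with $n\in G$, for a unique point
$\la=\la(g)\in\fA_\sigma$, see \cite[\S2.2]{Mei}. The centralizer $G_g$ of $g$
in $G$ is connected and reductive \cite[\S8]{St2}.

\subsection{Schubert varieties}

The tangent space of $\Fix(g)$ at any point is a quotient of $\fg^g$. Each
component of $\Fix(g)$ is therefore a flag variety of $G_g$.

Let $A$ be a $\sigma$-alcove with an interior point $\la_0$, let $\la\in A$, and
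set $g=t_\la\sigma$. Then $\fg^g=\bigoplus_\al\fg_{\al,\al(\la)}$, and $T^\sigma$
is a maximal torus of $G_g$. Since $\la_0$ lies on no wall, no root of $G_g$
vanishes on $\la-\la_0$. Let $B_A^\la\subset G_g$ be the Borel subgroup whose
roots satisfy $\al(\la)>\al(\la_0)$. The $T^\sigma$-fixed points of $\Fix(g)$ are
the points $u.P_X$ for $u$ in the set $W^X_\sigma=\{u\in W^X\mid\sigma(u)=u\}$.
The orbits $B^\la_A\,u.P_X$ are the Schubert cells of $\Fix(g)$. We set
\[
  X_A^{\la,u}=\ov{B_A^\la\,u.P_X}\,,\qquad
  \cO_A^{\la,u}=[\cO_{X_A^{\la,u}}]\,,\qquad
  \tO_A^{\la,u}=q^{-u^{-1}\la}\,\cO_A^{\la,u}\,,
\]
and we omit $A$ when $A=\fA_\sigma$. Like all Schubert varieties, the varieties
$X^{\la,u}_A$ have rational singularities. Their classes form a basis of
$K(\Fix(g))$, and also of its $T^\sigma$-equivariant version.

For an arbitrary element $g=n\,t_{\la(g)}\sigma\,n^{-1}$ of finite order, let
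$\cO^{g,u}\in K(\Fix(g))$ be the class of $n.X^{\la(g),u}$. It does not depend on
$n$, because $G_g$ is connected. Set $\tO^{g,u}=q^{-u^{-1}\la(g)}\cO^{g,u}$.

\begin{lemma}\label{lemma:special}
  Let $\sigma=1$ and $\la\in\fA$. Let $F$ be the flag variety for which $W_F$ is
  the stabilizer of $\la$, and set $w=w_0^F$.\smallskip

  \noindent{\rm(a)} We have $X^{0,u}=X^u$ and $X^{\la,1}=X_{w_0w}=w_0.X^w$.
  \smallskip

  \noindent{\rm(b)} If $\la$ is a cominuscule fundamental coweight, then $t_\la$
  is central and $X^{\la,u}=w^{-1}.X^{wu}$.
\end{lemma}
\begin{proof}
  The roots of $B^\la_\fA$ are the negative roots with $\al(\la)=0$ and the
  positive roots with $\al(\la)=1$. In particular $B^0_\fA=B^-$. The roots of the
  second kind define a normal subgroup that fixes $1.P_X$. Hence $X^{\la,1}$ is
  the orbit of $1.P_X$ under the Levi subgroup of $P_F$. This is $X_{w_0w}$, as
  $w_0w$ is the longest element of $W_F$. In case (b) all roots are integral on
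  $\la$, and the roots of $B^\la_\fA$ are exactly those made negative by $w$.
\end{proof}

\subsection{Limits of arcs}

Let $\bK$ be the field of Puiseux series in $z$, with the monodromy automorphism
$m(z^k)=e^{2\pi\sqrt{-1}k}z^k$. Each $\la\in\ft_\Q$ defines a point $z^\la\in
T(\bK)$. Let $\varphi\in X(\bK)$ satisfy $m(\varphi)=\sigma.\varphi$. For
$\la\in\ft_\Q^\sigma$, let $\ev_\la(\varphi)$ be the limit of $z^{-\la}.\varphi$
at $z=0$. It belongs to $\Fix(t_\la\sigma)$. If $v$ is a non-zero vector in the
fiber of $\cL_\chi$ over $\varphi$, let $\ord_\la(v)\in\Q$ be the order of
vanishing of $z^{-\la}.v$ at $z=0$. The next result is a version of the
computation in \cite[\S2.2]{TW} that includes all faces of the alcove and allows
$\sigma\neq1$.

\begin{lemma}\label{lemma:arc}
  Given $\varphi$ and a $\sigma$-alcove $A$, there is an element $u\in
  W^X_\sigma$ such that $\ev_\la(\varphi)\in B_A^\la\,u.P_X$ for all $\la\in A$.
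  Furthermore, $\ord_\la(v)-\langle\chi,u^{-1}\la\rangle$ is independent of
  $\la\in A$.
\end{lemma}
\begin{proof}
  Let $\la_0$ be an interior point of $A$. The centralizer of $t_{\la_0}\sigma$
  is $T^\sigma$, so $\ev_{\la_0}(\varphi)=u.P_X$ for some $u\in W^X_\sigma$. Let
  $\fn\subset\fg$ be the sum of the root spaces that do not belong to
  $uP_Xu^{-1}$. The map $\xi\mapsto\exp(\xi)u.P_X$ is an open embedding $\fn\to
  X$ that commutes with $T$ and $\sigma$. We therefore have
  $\varphi=\exp(\xi)u.P_X$, where $\xi\in\fn\otimes\bK$ satisfies
  $m(\xi)=\sigma(\xi)$ and $\Ad(z^{-\la_0})\xi$ vanishes at $z=0$. These
  conditions say that
  \[
    \xi=\sum_{k>\al(\la_0)}\xi_{\al,k}\,z^k
    \qquad\text{with } \xi_{\al,k}\in\fn\cap\fg_{\al,k}\,.
  \]
  If $\xi_{\al,k}\ne0$, then $\{\al=k\}$ is a wall, so $k\ge\al(\la)$ for all
  $\la\in A$. It follows that $\xi_\la=\Ad(z^{-\la})\xi$ is regular at $z=0$. Its
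  value there is the sum of the $\xi_{\al,k}$ with $k=\al(\la)>\al(\la_0)$, which
  lies in the Lie algebra of $B_A^\la$. This proves the first claim.

  Write $v=c\exp(\xi).v_u$, where $c\in\bK$ and $v_u$ spans the fiber of
  $\cL_\chi$ at $u.P_X$. Then $z^{-\la}.v=c\,z^{\langle
  u\chi,\la\rangle}\exp(\xi_\la).v_u$, so $\ord_\la(v)=\val(c)+\langle
  u\chi,\la\rangle$.
\end{proof}

\section{Orbifold quantum $K$-theory}\label{sec:orbifold}

\subsection{Framed bundles}\label{sec:framed}

Fix distinct points $p_1,p_2,p_3\in\bP^1\smallsetminus\{\infty\}$ with complement
$U\subset\bP^1$. Let $g_1,g_2,g_3\in\wh G$ have finite orders $r_1,r_2,r_3$, and
let $\cC$ be the orbifold line with isotropy group $\mu_{r_i}$ at $p_i$. If $z$
is a local coordinate at $p_i$, then $y=z^{1/r_i}$ is the coordinate of an
orbifold chart. We also write $p_i$ for the reduced point of $\cC$, and set
$p=p_1+p_2+p_3$.

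A \emph{framed bundle of type} $(g_1,g_2,g_3)$ is a principal $\wh G$-bundle
$\cE$ on $\cC$ with, for each $i$, a point $e_i$ in the fiber over $y=0$ that is
sent to $e_ig_i$ by $e^{2\pi\sqrt{-1}/r_i}\in\mu_{r_i}$. Set $\cY=\cE\times^{\wh
G}X$. The framing $e_i$ identifies the sections of $\cY$ over $p_i$ with
$\Fix(g_i)$. We need two constructions of framed bundles.

First, suppose that the $g_i$ belong to a finite group $\Gamma$ and
$g_1g_2g_3=1$. Sending the standard generators of $\pi_1(\cC)$ to the $g_i$
defines a $\Gamma$-cover of $\cC$, and hence a framed bundle. We call it the
\emph{flat bundle} of type $(g_1,g_2,g_3)$.

Second, let $E$ be a $\wh G$-bundle on $U$. For each $i$, let $\varepsilon_i$ be
a $\bK$-point of $E$ over the punctured formal disc at $p_i$, such that
$m(\varepsilon_i)=\varepsilon_i\sigma_i^{-1}$ for some $\sigma_i\in D$. Given
$\la=(\la_1,\la_2,\la_3)$ with $\la_i\in\ft_\Q^{\sigma_i}$, set
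$g_i=t_{\la_i}\sigma_i$. Then
$m(\varepsilon_iz^{\la_i})=\varepsilon_iz^{\la_i}g_i^{-1}$, so
$\varepsilon_iz^{\la_i}$ is defined over $\C(\!(y)\!)$. We extend $E$ to $\cC$ by
formal gluing \cite{BL}, declaring $\varepsilon_iz^{\la_i}$ to be regular at
$y=0$ with value $e_i$. The result is a framed bundle $E(\la)$ of type
$(g_1,g_2,g_3)$. All framed bundles of this type arise in this way, since a
framing extends to a $\mu_{r_i}$-equivariant trivialization over the formal disc
\cite[\S2.3]{TW}. When $E$ is trivial and $\varepsilon_i=1$, we write $\cT(\la)$
for $E(\la)$. This bundle is induced from a $T$-bundle.

\subsection{Stable sections}

Let $\fM$ be the stack of three-pointed balanced twisted curves
$(\cD,x_1,x_2,x_3)$ of genus zero \cite{AV}, equipped with a representable
morphism $\rho:\cD\to\cC$ of degree one that restricts to isomorphisms of
$\mu_{r_i}$-gerbes $x_i\to p_i$. Set $x=x_1+x_2+x_3$.

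\begin{lemma}\label{lemma:curves}
  {\rm(a)} For any vector bundle $V$ on $\cC$, pullback gives isomorphisms
  $H^j(\cC,V)\cong H^j(\cD,\rho^*V)$ and $H^j(\cC,V(-p))\cong
  H^j(\cD,(\rho^*V)(-x))$.\smallskip

  \noindent{\rm(b)} The stack $\fM$ is smooth of dimension zero, and the point
  where $\rho$ is an isomorphism is open and dense.
\end{lemma}
\begin{proof}
  One component of $\cD$ is finite and birational over $\cC$, hence isomorphic to
  $\cC$. The other components form contracted trees. Let $R$ be such a tree,
  attached at the node $n$. For the first isomorphism it suffices to show that
  $H^*(R,\rho^*V)\to H^*(n,\rho^*V)$ is bijective. The restriction of $\rho^*V$
  to $R$ is a sum of line bundles $\cL$ given by characters of the isotropy group
  of the point $\rho(R)$. The claim is clear for the trivial character. For a
  non-trivial character we have $\rho(R)=p_i$ for some $i$, the only marking on
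  $R$ is $x_i$, and the ages of $\cL$ at $x_i$ and $n$ lie strictly between $0$
  and $1$. A section of $\cL$ vanishes at $n$, and thus everywhere, since $\cL$
  has degree zero on each component. By Riemann--Roch \cite[Thm.~7.2.1]{AGV}, the
  integer $\chi(R,\cL)$ is one minus the sum of the two ages, so it is zero. Both
  sides therefore vanish. The second isomorphism follows from the five lemma.

  The bundle $T_\cC(-p)$ is the pullback of $\cO_{\bP^1}(-1)$. By (a), the
  morphism $\rho$ has neither deformations nor obstructions relative to $\cD$. So
  $\fM$ is \'etale over the stack of three-pointed twisted curves of genus zero,
  which is smooth of dimension zero and in which smooth curves are dense
  \cite{Ols}.
\end{proof}

Let $\cE$ be a family of framed bundles over a smooth variety $S$. Let $M_d(\cE)$
be the stack that parametrizes a point $s\in S$, a point $(\cD,\rho)$ of $\fM$,
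and a stable lift $f:\cD\to\cY_s$ of $\rho$, such that $\deg
f^*\cL_\chi=\langle\chi,d\rangle$ for all $\chi$. It is closed in the stack of
twisted stable maps to $\cY$. By \cite[Thm.~1.4.1]{AV} it is a Deligne--Mumford
stack, proper over $S$, whose coarse space is projective over $S$. It has
evaluation maps $\ev_i:M_d(\cE)\to\Fix(g_i)$. The complex
$R\Gamma(\cD,f^*T_{\cY_s/\cC})$ gives a perfect obstruction theory relative to
$\fM\times S$, and hence a virtual structure sheaf $\cO^\vir$ \cite{AGV,Lee}.
When $S$ is a point and $a_i\in K(\Fix(g_i))$, we set
\[
  I_d(\cE;a_1,a_2,a_3)=\chi\Big(\cO^\vir\cdot\prod_i\ev_i^*a_i\Big)\,,\qquad
  \langle a_1,a_2,a_3\rangle_\cE=\sum_d I_d(\cE;a_1,a_2,a_3)\,q^d\,.
\]
We extend the bracket linearly in the powers of $q$. If the framed bundle $\cE$
is induced from a subgroup of $G$ that centralizes a closed subgroup $H\subset
T$, then $H$ acts on $\cY$, and the same formulas define $H$-equivariant
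invariants.

We use the following base change property of virtual structure sheaves
\cite{Lee,Qu}.
\begin{itemize}
\item[(BC)] The invariant $I_d(\cE_s;a_1,a_2,a_3)$ is the derived fiber at $s$ of
  the push-forward of $\cO^\vir\cdot\prod\ev_i^*a_i$ along $M_d(\cE)\to S$. This
  also holds equivariantly if a group acts on the family and fixes $s$.
\end{itemize}
In particular, the invariants are constant in connected families.

\subsection{The quantum product}

Let $\cE$ be the flat bundle of a triple in $\Gamma$. Then
$\cY=\cC\times_{B\Gamma}[X/\Gamma]$, and $M_d(\cE)$ parametrizes the
three-pointed twisted stable maps of genus zero to $[X/\Gamma]$, together with an
identification of the stabilized map to $B\Gamma$ with the given cover of $\cC$.
We omit $\cE$ from the notation in this case. The product of $a\in K(\Fix(g))\qq$
and $b\in K(\Fix(h))\qq$ is the element $a\star b\in K(\Fix(gh))\qq$ defined by
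\begin{equation}\label{eqn:product}
  \langle 1,a\star b,c\rangle=\langle a,b,c\rangle
  \qquad\text{for all } c\in K(\Fix(h^{-1}g^{-1}))\,.
\end{equation}
To see that this makes sense, note that only effective degrees occur for a flat
bundle. For type $(1,g,g^{-1})$ the stable sections of degree zero are constant
and unobstructed. The constant term of $\langle 1,a,c\rangle$ is therefore the
perfect pairing $\chi(\Fix(g),a\cdot c)$.

For $\Gamma=1$, \eqref{eqn:product} is the small quantum product of Givental and
Lee \cite{Lee}. In general it is the quantum version of the stringy product of
\cite{FG,JKK}; see \cite{TT} for $K$-theoretic Gromov--Witten invariants of
orbifolds. We will not use associativity of the orbifold product. If $\Gamma$
lies in the identity component of the centralizer of $H\subset T$, then
equivariant invariants define $\QK_H(X,\Gamma)$ in the same way.

\begin{remark}\label{remark:central}
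  If the $g_i$ are central in $G$, then the invariants of the flat bundle are the
  usual invariants of $X$. Indeed, $\cY=\cC\times X$ and $f^*T_X$ is globally
  generated, so $M_d(\cE)$ is smooth over $\fM$. By Lemma~\ref{lemma:curves}(b),
  the map $M_d(\cE)\to\ov{\mathcal M}_{0,3}(X,d)$ is birational. It is proper and
  commutes with evaluation, and both coarse spaces have rational singularities.
\end{remark}

\section{Gromov--Witten invariants along an alcove}\label{sec:alcove}

A family of framed bundles has a Kodaira--Spencer map $\kappa_s:T_sS\to
H^1(\cC,\ad\cE_s(-p))$ at each point $s\in S$.

\begin{lemma}\label{lemma:smooth}
  Assume that $\kappa_s$ is surjective. In a neighborhood of the fiber over $s$,
  the morphism $M_d(\cE)\to\fM\times\prod_i\Fix(g_i)$ is smooth, $M_d(\cE)$ has
  its virtual dimension, and $\cO^\vir$ is the structure sheaf.
\end{lemma}
\begin{proof}
  Let $f:\cD\to\cY_s$ be a point of the fiber, and set $N=f^*T_{\cY_s/\cC}$.
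  Consider an infinitesimal lifting problem at $f$ for a small extension of Artin
  rings. Since $S$ is smooth, we can lift the map to $S$. The obstruction to
  lifting $f$, with its prescribed values at the $x_i$, then lies in
  $H^1(\cD,N(-x))$. If the lift to $S$ is changed by $v\in T_sS$, then the
  obstruction changes by the image of $\kappa_s(v)$ under
  \[
    H^1(\cC,\ad\cE_s(-p))\to H^1(\cD,(\rho^*\ad\cE_s)(-x))\to H^1(\cD,N(-x))\,.
  \]
  The first map is bijective by Lemma~\ref{lemma:curves}(a). The second is
  surjective, because $\cD$ is a curve and the homogeneity of $X$ makes $N$ a
  quotient of $\rho^*\ad\cE_s$. The obstruction thus vanishes for some lift to
  $S$, which proves smoothness. The obstruction space of $M_d(\cE)$ relative to
  $\fM$ is the cokernel of $T_sS\to H^1(\cD,N)$. It is zero because $H^1(\cD,N)$
  is a quotient of $H^1(\cD,N(-x))$, and this gives the remaining claims.
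\end{proof}

\begin{thm}\label{thm:alcove}
  Let $E$, $\varepsilon_i$, and $\sigma_i$ be as in Section~\ref{sec:framed}. For
  each $i$, let $A_i$ be a $\sigma_i$-alcove and let $u_i\in W^X_{\sigma_i}$.
  Then
  \[
    \big\langle\,\tO_{A_1}^{\la_1,u_1},\,\tO_{A_2}^{\la_2,u_2},\,
    \tO_{A_3}^{\la_3,u_3}\,\big\rangle_{E(\la)}
  \]
  is independent of $\la\in A_1\times A_2\times A_3$. For the bundles $\cT(\la)$
  this holds $T$-equivariantly.
\end{thm}
\begin{proof}
  Let $\la,\la'\in A_1\times A_2\times A_3$. Fix a degree $d$ and set
  $d'=d+\sum_iu_i^{-1}(\la'_i-\la_i)$. We must compare the invariant of $E(\la)$
  in degree $d$, with insertions $\cO_{A_i}^{\la_i,u_i}$, to the corresponding
  invariant of $E(\la')$ in degree $d'$. Primes will indicate objects attached to
  $\la'$.

  We first deform both bundles over a common base. Trivialize $E$ on the formal
  disc at $\infty$, with coordinate $\tau$. Given nilpotent elements
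  $N_1,\dots,N_\ell\in\fg$ and positive integers $k_j$, reglue $E$ at $\infty$ by
  \[
    \exp(s_1\tau^{-k_1}N_1)\cdots\exp(s_\ell\tau^{-k_\ell}N_\ell)\,,
  \]
  and multiply the $i$-th framing by an element of $T^{\sigma_i}$. This produces
  families $\cE$ and $\cE'$ over $S=\C^\ell\times\prod_iT^{\sigma_i}$, whose
  fibers at $o=(0,1,1,1)$ are $E(\la)$ and $E(\la')$. The coarse space of
  $\cC\smallsetminus\{\infty\}$ is affine, so $H^1(\cC,\ad E(\la)(-p))$ is
  spanned by polar parts at $\infty$. As $\fg$ is spanned by nilpotent elements,
  we can arrange that both Kodaira--Spencer maps at $o$ are surjective.

  In the equivariant case we use the given trivialization of $E$ and choose the
  $N_j$ to be root vectors. The adjoint bundle is the sum of $\ft\otimes\cO$ and
  one line bundle for each root. Root vectors account for the line bundles. The
  variations of the framings account for $H^1(\cC,\ft\otimes\cO(-p))$, since
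  $H^1(\cC,\cO)=0$. So we again obtain surjectivity. The torus $T$ acts on $S$ by
  scaling each $s_j$ with the weight of $N_j$, and it acts on both families by
  left multiplication. It fixes $o$, and the evaluation maps are equivariant. All
  constructions below respect this action.

  By Lemma~\ref{lemma:smooth} and properness, we may shrink $S$ around $o$ so
  that the conclusions of that lemma hold on all of $M_d(\cE)$ and
  $M_{d'}(\cE')$. Let $Z\subset M_d(\cE)$ be the inverse image of
  $\Omega=\prod_iX_{A_i}^{\la_i,u_i}$. By flatness,
  $[\cO_Z]=\cO^\vir\cdot\prod\ev_i^*\cO_{A_i}^{\la_i,u_i}$. Since $Z$ is smooth
  over $\fM\times\Omega$, it has rational singularities. So does its coarse space
  $\ov Z$, which is locally a quotient by a finite group. Let $\pi:\ov Z\to S$ be
  the projection. By (BC) it is enough to prove that
  \begin{equation}\label{eqn:push}
    R\pi_*\cO_{\ov Z}\,\cong\,R\pi'_*\cO_{\ov Z{}'}\,.
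  \end{equation}

  Let $Z^\circ\subset Z$ be the locus where $\cD=\cC$ and each evaluation lies in
  the open Schubert cell. It is the inverse image of a dense open substack under
  the smooth map $Z\to\fM\times\Omega$, so it is dense. Its points have no
  automorphisms, and we regard it as a smooth open subscheme of $\ov Z$. It is
  equidimensional. In fact, by Riemann--Roch the virtual dimension depends only
  on $d$ and on the components of the $\Fix(g_i)$ that contain the evaluations.

  A rational section of $E\times^{\wh G}X$ extends uniquely to a section of
  $\cY_s$, and also to a section of $\cY'_s$. The frame $\varepsilon_i$ expresses
  it as a point $\varphi_i\in X(\bK)$ with $m(\varphi_i)=\sigma_i.\varphi_i$. Up
  to the action of $T^{\sigma_i}$, which preserves Schubert cells, the two
  extensions have evaluations $\ev_{\la_i}(\varphi_i)$ and
  $\ev_{\la'_i}(\varphi_i)$. By Lemma~\ref{lemma:arc}, one of these lies in the
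  cell of $u_i$ if and only if the other does. Assume that this is so for all
  $i$. We compute the degrees of both extensions by adding up the orders of
  vanishing of one rational section of the pullback of $\cL_\chi$. The orders at
  points of $U$ agree, because $\cE_s$ and $\cE'_s$ agree over $U$. The orders at
  $p_i$ differ by $\langle\chi,u_i^{-1}(\la'_i-\la_i)\rangle$, again by
  Lemma~\ref{lemma:arc}. Hence the first extension has degree $d$ if and only if
  the second has degree $d'$.

  We have obtained a bijection between the points of $Z^\circ$ and $Z'^\circ$.
  Its graph in $Z^\circ\times_SZ'^\circ$ is closed, as it consists of the pairs
  of sections that agree at all points of $U\smallsetminus\{\infty\}$. Both
  projections from the graph are bijective morphisms onto equidimensional complex
  varieties. The union of the top-dimensional components of the graph therefore
  maps birationally to both $Z^\circ$ and $Z'^\circ$. Let $\widetilde Z$ be an
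  (equivariant) resolution of the closure of this union in $\ov Z\times_S\ov
  Z{}'$. It is proper and birational over both $\ov Z$ and $\ov Z{}'$. Since these
  have rational singularities, both sides of \eqref{eqn:push} are isomorphic to
  the derived push-forward of $\cO_{\widetilde Z}$.
\end{proof}

We also need that framed bundles of a given type can be deformed into each other.
This is a case of the connectedness of moduli stacks of parahoric bundles
\cite{Hei}. We include the short argument.

\begin{lemma}\label{lemma:connected}
  Let $\cE$ and $\cE'$ be framed bundles of the same type, such that the induced
  framed $D$-bundles are isomorphic. Then $\cE$ and $\cE'$ are fibers of a family
  of framed bundles over the affine line.
\end{lemma}
\begin{proof}
  Over the function field $k=\C(\bP^1)$, the isomorphisms $\cE\to\cE'$ that lift
  the given isomorphism of $D$-bundles form a torsor under a $k$-form $\mathcal
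  G$ of $G$. Since $k$ has cohomological dimension one, this torsor is trivial
  and $\mathcal G$ is quasi-split \cite{St1}. The big cell of a simply connected
  quasi-split group is a rational variety, so the torsor satisfies weak
  approximation. Among its points over the completion of $k$ at $p_i$, those that
  extend over the formal disc and preserve the framing form a non-empty open set.
  We can therefore find a rational isomorphism that is regular and preserves the
  framing at all three points.

  It follows that $\cE'$ is obtained from $\cE$ by regluing at finitely many
  points of $U$, using elements of $G(\C(\!(\tau)\!))$. Since $G$ is simply
  connected, each of these elements is a product of root elements $x_\al(b)$ with
  $b\in\C(\!(\tau)\!)$. Replacing every $b$ with $sb$, for $s\in\C$, gives the
  required family.
\end{proof}

\section{The Seidel representation on orbifold quantum $K$-theory}
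\label{sec:seidel}

In this section we show that the invariants of the normalized classes $\tO^{g,u}$
see only the images of the monodromies in $D$.

\begin{thm}\label{thm:reduce}
  Let $g_1,g_2,g_3\in\Gamma$ satisfy $g_1g_2g_3=1$, let $\sigma_i\in D$ be the
  image of $g_i$, and let $u_i\in W^X_{\sigma_i}$. Then
  \[
    \big\langle\tO^{g_1,u_1},\tO^{g_2,u_2},\tO^{g_3,u_3}\big\rangle
    \,=\,
    \big\langle\cO^{\sigma_1,u_1},\cO^{\sigma_2,u_2},\cO^{\sigma_3,u_3}
    \big\rangle\,.
  \]
\end{thm}
\begin{proof}
  Write $g_i=n_it_{\la_i}\sigma_in_i^{-1}$ with $n_i\in G$ and $\la_i=\la(g_i)$.
  Replace the framings $e_i$ of the flat bundle with $e_in_i$. The new framed
  bundle has type $(t_{\la_i}\sigma_i)$, so it has the form $E(\la)$, and the
  insertions become the classes $\tO^{\la_i,u_i}$. Since $\la_i$ and $0$ both
  belong to $\fA_{\sigma_i}$, Theorem~\ref{thm:alcove} allows us to replace
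  $E(\la)$ with $E(0)$ and the insertions with $\cO^{\sigma_i,u_i}$. The elements
  $n_i$ and $z^{\la_i}$ have trivial images in $D$. Hence $E(0)$ induces the same
  framed $D$-bundle as the flat bundle of type $(\sigma_1,\sigma_2,\sigma_3)$.
  These two bundles have equal invariants by Lemma~\ref{lemma:connected} and
  (BC).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seidel}]
  Set $k=(gh)^{-1}$. The triples $(g,h,k)$ and $(1,gh,k)$ have the same image in
  $D$, and $\tO^{g,1}=1$ when $g$ is the identity. Two applications of
  Theorem~\ref{thm:reduce} give
  \[
    \big\langle\tO^{g,1},\tO^{h,u},\tO^{k,v}\big\rangle
    =\big\langle1,\tO^{gh,u},\tO^{k,v}\big\rangle
  \]
  for all $v$. By \eqref{eqn:product} this means that
  $\tO^{g,1}\star\tO^{h,u}=\tO^{gh,u}$. The theorem follows by collecting the
  powers of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupring}]
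  Let $\Psi_g:\QK(X)_q\to K(\Fix(g))\qq$ be the linear isomorphism that sends
  $\cO^u$ to $\tO^{g,u}$. For $k=(gh)^{-1}$, Theorem~\ref{thm:reduce} yields
  \[
    \langle\Psi_ga,\Psi_hb,\Psi_kc\rangle=\langle a,b,c\rangle
    =\langle1,a\star b,c\rangle=\langle1,\Psi_{gh}(a\star b),\Psi_kc\rangle\,.
  \]
  Since $c$ is arbitrary, we obtain $\Psi_ga\star\Psi_hb=\Psi_{gh}(a\star b)$.
\end{proof}

The sectors of elements outside $G$ contain no Seidel classes.

\begin{prop}\label{prop:sharp}
  Assume that $G$ acts on $X$ with finite kernel, and let $g\in\Gamma$. Then
  $K(\Fix(g))\qq$ contains a class whose multiplication operator on
  $\QK(X,\Gamma)$ is injective if and only if $g\in G$.
\end{prop}
\begin{proof}
  For $g\in G$ we can take $\cO^{g,1}$. Conversely, let $\sigma\in D$ be the
  image of $g$. An injective linear map $K(X)\qq\to K(\Fix(g))\qq$ exists only if
  $W^X_\sigma=W^X$, by comparison of ranks. In this case $\sigma$ fixes all the
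  weights $u\chi$, where $\chi$ is a $D$-invariant character with $\cL_\chi$
  ample. These weights span $\ft^*$, so $\sigma=1$.
\end{proof}

\begin{example}
  It is pointed out in \cite{BCP} that $X=\LG(n,2n)$ has too few Seidel classes
  to imitate the treatment of $\OG(n,2n)$, where the longest special Schubert
  class is a Seidel class with square $q$. The analogous class for $X$ lies in a
  twisted sector. Let $g=\operatorname{diag}(-1,1,\dots,1,-1)$, so that
  $\la(g)=(\frac12,0,\dots,0)$ and $\Fix(g)=\bP^1\times\LG(n-1,2n-2)$. Then
  $\cO^{g,1}$ is the class of $\{\mathrm{pt}\}\times\LG(n-1,2n-2)$, which is a
  translate of the special Schubert variety $X^n$. For any strict partition $\mu$
  with parts smaller than $n$, Theorem~\ref{thm:seidel} gives
  \[
    \cO^{g,1}\star\cO^\mu=[\cO_{\mathrm{pt}}]\boxtimes\cO^\mu\,,\qquad
    \cO^{g,1}\star\cO^{(n,\mu)}=q\,(1\boxtimes\cO^\mu)\,,\qquad
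    \cO^{g,1}\star\cO^{g,1}=q\,.
  \]
\end{example}

\begin{example}
  Let $X=\Gr(n,2n)$ with $n\ge2$. The diagram involution $\sigma$ sends a
  subspace to its complement for a symplectic form. Let $g$ be the diagonal
  matrix with $n$ entries $\sqrt{-1}$ followed by $n$ entries $-\sqrt{-1}$. Then
  $g\sigma$ takes complements for a symmetric form. Hence
  $\Fix(\sigma)=\LG(n,2n)$, while $\Fix(g\sigma)$ consists of two copies of
  $\OG(n,2n)$. Up to powers of $q$, multiplication by $\cO^{g,1}$ is a bijection
  between the Schubert bases of these two varieties.
\end{example}

\section{Equivariant Seidel products}\label{sec:equiv}

In this section we take $D=1$. For $\la\in\ft_\Q$ set
$K_\la=K_T(\Fix(t_\la))\qq$, so that $K_0=\QK_T(X)_q$. If $\mu$ and $\nu$ lie in
a common alcove $A$, then $\tO_A^{\mu,u}\mapsto\tO_A^{\nu,u}$ defines a linear
isomorphism $K_\mu\to K_\nu$. Divide the segment from $0$ to $\la$ into finitely
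many pieces, each contained in an alcove, and let $\Psi_\la:K_0\to K_\la$ be the
composition of the corresponding isomorphisms. By applying
Theorem~\ref{thm:alcove} to one piece at a time, we obtain
\begin{equation}\label{eqn:transport}
  \langle\Psi_{\la_1}a,\Psi_{\la_2}b,\Psi_{\la_3}c
  \rangle_{\cT(\la_1,\la_2,\la_3)} \,=\, \langle a,b,c\rangle
\end{equation}
for all $\la_1,\la_2,\la_3\in\ft_\Q$.

If $\la_1+\la_2+\la_3=0$, then $\cT(\la_1,\la_2,\la_3)$ and the flat bundle of
type $(t_{\la_1},t_{\la_2},t_{\la_3})$ come from isomorphic $T$-bundles. Indeed,
for each character of $T$ the two associated line bundles have degree zero and
the same isotropy characters, and these data determine a line bundle on $\cC$.
The framings differ by elements of $T$, which does not affect the invariants. In
particular, \eqref{eqn:transport} for the triple $(0,\la,-\la)$ shows that
$\Psi_\la$ is independent of all choices. Define $S_\la=\Psi_\la(1)$.

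\begin{thm}\label{thm:equiv}
  Let $\Gamma\subset T$ be a finite subgroup, and set
  $\Lambda=\{\la\in\ft_\Q\mid t_\la\in\Gamma\}$. The following hold in
  $\QK_T(X,\Gamma)$.\smallskip

  \noindent{\rm(a)} We have $\Psi_\la a\star\Psi_\mu b=\Psi_{\la+\mu}(a\star b)$
  for $\la,\mu\in\Lambda$. In particular, $\la\mapsto S_\la$ is a homomorphism
  from $\Lambda$ to the group of units.\smallskip

  \noindent{\rm(b)} If $\mu,\nu\in\Lambda$ belong to an alcove $A$, then
  $S_{\nu-\mu}\star\tO_A^{\mu,u}=\tO_A^{\nu,u}$ for all $u\in W^X$.\smallskip

  \noindent{\rm(c)} For $\la\in\Lambda\cap\fA$ and $u\in W^X$ we have
  $S_\la=q^{-\la}\cO^{\la,1}$ and
  \[
    \cO^{\la,1}\star\cO^u \,=\, q^{\la-u^{-1}\la}\,\cO^{\la,u}\,.
  \]
\end{thm}
\begin{proof}
  Part (a) follows from \eqref{eqn:transport} by the computation in the proof of
  Theorem~\ref{thm:groupring}. For part (b), use Theorem~\ref{thm:alcove} to move
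  the first weight from $\nu-\mu$ to $0$ along the segment, and the second weight
  from $\mu$ to $\nu$ inside $A$. This gives
  \[
    \langle S_{\nu-\mu},\tO_A^{\mu,u},c\rangle_{\cT(\nu-\mu,\mu,-\nu)}
    =\langle1,\tO_A^{\nu,u},c\rangle_{\cT(0,\nu,-\nu)}
  \]
  for all $c\in K_{-\nu}$. Both bundles are flat, so (b) follows from
  \eqref{eqn:product}. For $\la\in\fA$ we have $S_\la=\tO^{\la,1}$ by
  construction, and (c) is the case $A=\fA$, $\mu=0$, $\nu=\la$ of (b).
\end{proof}

\begin{remark}
  Let $\la=\omega^\vee$ be a cominuscule fundamental coweight. By
  Lemma~\ref{lemma:special}(b) and Remark~\ref{remark:central}, part (c) is an
  identity in the ordinary ring $\QK_T(X)$. After translation by $w$ it reads
  \[
    \cO^w\star(w.\cO^u)=q^{\omega^\vee-u^{-1}\omega^\vee}\,\cO^{wu}\,,
  \]
  which is \cite[Thm.~1.1 and Cor.~1.2]{IKN}.
\end{remark}

Our last result interpolates between Theorem~\ref{thm:groupring}, where $H=1$,
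and Theorem~\ref{thm:equiv}(a), where $H=T$.

\begin{thm}\label{thm:centralizer}
  Let $H\subset T$ be a closed subgroup, and let $L$ be the identity component of
  its centralizer in $G$. Let $\Gamma\subset L$ be a finite subgroup, with
  inverse image $\widetilde\Gamma$ in the universal cover of $L$. There are
  linear isomorphisms $\Psi_{\tilde g}:\QK_H(X)_q\to K_H(\Fix(g))\qq$, for
  $\tilde g\in\widetilde\Gamma$ with image $g\in\Gamma$, such that $\Psi_1$ is
  the identity and $\Psi_{\tilde g}a\star\Psi_{\tilde h}b=\Psi_{\tilde g\tilde
  h}(a\star b)$. Consequently,
  \[
    \QK_H(X,\Gamma)\,\cong\,
    \QK_H(X)_q\otimes_{\Z[\pi_1(L)]}\Z[\widetilde\Gamma]\,,
  \]
  where $\gamma\in\pi_1(L)$ acts on $\QK_H(X)_q$ as multiplication by
  $\Psi_\gamma(1)$.
\end{thm}
\begin{proof}
  Let $L'$ be the simply connected cover of the derived group of $L$, and let
  $T_0$ be the connected center of $L$, with Lie algebra $\ft_0$. The universal
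  cover of $L$ is $L'\times\ft_0$, where $(k,\zeta)$ maps to $k\,t_\zeta$. The
  image of $\widetilde\Gamma$ in $L'$ is finite, and its image in $\ft_0$
  consists of rational points. Given $\tilde g=(k,\zeta)\in\widetilde\Gamma$,
  write $k=n\,t_\mu n^{-1}$, with $n\in L'$ and $\mu$ in the fundamental alcove
  of $L'$; take $n=1$ if $k=1$. Let $\Psi_{\tilde g}$ be the restriction of
  $\Psi_{\mu+\zeta}$ to $H$-equivariant $K$-theory, followed by translation by
  $n$.

  Suppose that the elements $\tilde g_i=(k_i,\zeta_i)$ satisfy $\tilde g_1\tilde
  g_2\tilde g_3=1$, and set $\la_i=\mu_i+\zeta_i$. Change the framings of the
  flat $L'$-bundle of type $(k_1,k_2,k_3)$ by the $n_i$. By
  Lemma~\ref{lemma:connected} applied to $L'$, the result deforms to
  $\cT(\mu_1,\mu_2,\mu_3)$. Since $\sum\zeta_i=0$, the flat $T_0$-bundle of type
  $(t_{\zeta_i})$ is $\cT(\zeta_1,\zeta_2,\zeta_3)$, up to a change of framings
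  by $T_0$. Pull these bundles back to a common orbifold line, and extend the
  structure group along $L'\times T_0\to L$. The resulting family has type
  $(t_{\la_i})$, so it descends to $\cC$. It connects the reframed flat bundle of
  type $(g_1,g_2,g_3)$ to $\cT(\la_1,\la_2,\la_3)$. Since $H$ is central in $L$,
  it acts on this family, and it acts trivially on the base. We deduce from (BC)
  and \eqref{eqn:transport} that
  \[
    \langle\Psi_{\tilde g_1}a,\Psi_{\tilde g_2}b,\Psi_{\tilde g_3}c\rangle
    =\langle a,b,c\rangle
  \]
  holds $H$-equivariantly. The product formula now follows as in the proof of
  Theorem~\ref{thm:groupring}. It implies that $a\otimes\tilde
  g\mapsto\Psi_{\tilde g}a$ is a well defined ring homomorphism on the tensor
  product, and this homomorphism is bijective on the summand of each
  $g\in\Gamma$.
\end{proof}

\section*{Index of symbols}

\noindent Section~\ref{sec:fixed}: $t_\la$, $\cL_\chi$, $K\qq$, $\fg_{\al,k}$,
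$\fA_\sigma$, $\fA$, $\la(g)$, $G_g$, $B_A^\la$, $W^X_\sigma$, $X_A^{\la,u}$,
$\cO_A^{\la,u}$, $\tO_A^{\la,u}$, $\cO^{g,u}$, $\tO^{g,u}$, $\bK$, $m$,
$\ev_\la$, $\ord_\la$.

\noindent Section~\ref{sec:orbifold}: $U$, $\cC$, $\cY$, $E(\la)$, $\cT(\la)$,
$\fM$, $M_d(\cE)$, $I_d$, $\langle a,b,c\rangle_\cE$, $a\star b$.

\noindent Section~\ref{sec:equiv}: $K_\la$, $\Psi_\la$, $S_\la$,
$\widetilde\Gamma$.

\end{document}
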